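# The adiabatic theorem without a gap, an eigenvalue, or a resolvent estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an adiabatic theorem in operator norm for generators of bounded semigroups. The projections need not belong to an eigenvalue or have finite rank. In a reflexive space it suffices that their derivative be compact, integrable and non-resonant. This contains Schmid's gapless theorem for non-semisimple eigenvalues and removes both of its resolvent hypotheses. For eigenvalues we obtain a convergence rate whose exponent is independent of the Jordan order, and we show that it is optimal. We also prove a gapless adiabatic theorem in trace norm for stationary states of general quantum dynamical semigroups.

## 1. Results

### 1.1 Setting

Let $X$ be a complex Banach space, $I=[0,1]$ and $\varepsilon\in(0,1]$. As in [S1], a function $F:I\to\mathcal B(X)$ is in $W_*^{1,p}$ if $F(t)x-F(s)x=\int_s^tF'(r)x\,dr$ for all $x$, where $F'$ is strongly measurable and $\|F'\|$ has a majorant in $L^p$. In integrals, $\|F'\|$ stands for such a majorant. We write $F\in W_*^{2,p}$ if $F'\in W_*^{1,p}$. The usual product and inverse rules hold [S1, Lemma 2.2].

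We use two standing assumptions.

**(A)** Each $A(t)$ generates a $C_0$-semigroup bounded by $M$, and $R(t)=(1-A(t))^{-1}$ is in $W_*^{1,1}$. For each $\varepsilon$ there is a strongly continuous evolution family $U_\varepsilon(t,s)$, $s\le t$, bounded by $M$. For $x\in D(A(s))$, the function $u=U_\varepsilon(\cdot,s)x$ is a $C^1$ solution of $\varepsilon u'=A(t)u$.

**(P)** The $P(t)$ are projections commuting with $R(t)$, and $P\in W_*^{1,1}$.

Schmid's hypothesis on $A$ [S1, Condition 2.9 with $\omega=0$] implies (A), by Kato's well-posedness theorem and the inverse rule. Assumption (A) also allows time-dependent domains.

Put $Q=1-P$. Differentiating $P^2=P$ shows that $QP'P+PP'Q$ is again a derivative of $P$. We therefore always choose $P'$ so that $PP'P=QP'Q=0$ everywhere. With $K=[P',P]$, define Kato's adiabatic evolution [K] by
$$V_\varepsilon(t,s)=U_\varepsilon(t,s)+\int_s^tU_\varepsilon(t,r)K(r)V_\varepsilon(r,s)\,dr.\tag{1}$$
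Operator integrals are taken in the strong sense. We check in Section 2 that $P(t)V_\varepsilon(t,s)=V_\varepsilon(t,s)P(s)$. The errors to be estimated are
$$\mathcal E_P(\varepsilon)=\sup_{s\le t}\|(U_\varepsilon-V_\varepsilon)(t,s)P(s)\|,\qquad \mathcal E(\varepsilon)=\sup_{s\le t}\|(U_\varepsilon-V_\varepsilon)(t,s)\|.$$

### 1.2 The best previous results

For eigenvalues of skew-adjoint operators, the gapless adiabatic theorem is due to Avron–Elgart [AE] and Bornemann [B], with refinements and rates by Teufel [T]. Avron, Fraas, Graf and Grech [AFGG, Theorem 11], and independently Schmid, proved strong convergence on $\ker A$ for contraction semigroups with $X=\ker A\oplus\overline{\operatorname{ran}}\,A$.

The most general norm result I know is Schmid's [S1, Theorem 4.2]; see [S2] for time-dependent domains. It assumes the following.

1. For a.e. $t$, $P(t)$ is *weakly associated* with an eigenvalue $\lambda(t)$. That is, $A-\lambda$ is bounded and nilpotent on $PX$, and injective with dense range on $QX$.
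2. $P$ has finite rank and is strongly $C^1$.
3. A segment $\lambda(t)+(0,\delta_0]e^{i\vartheta(t)}$ lies in the resolvent set, with $\lambda$ and $e^{i\vartheta}$ absolutely continuous.
4. $\|(\lambda+\delta e^{i\vartheta}-A)^{-1}Q\|\le M_0/\delta$ on this segment.

It concludes, for $s=0$, that $\mathcal E_P\to0$. If $X$ is reflexive and $P$ is norm $C^1$, it also gives $\mathcal E\to0$. Schmid's comparison evolutions agree with $V_\varepsilon P(0)$ and $V_\varepsilon$ by Duhamel's formula.

The quantitative version [S1, Theorem 4.4] concerns nilpotency order $m$. When the relevant resolvent integrals are $O(\delta^\beta)$, it gives
$$O(\varepsilon^{a}),\qquad a=\frac{2}{m(m+1)}\Big(\frac\beta2\Big)^m.\tag{2}$$

Beyond single eigenvalues, Elgart and Schenker [ES] proved strong convergence for spectral intervals of a fixed self-adjoint operator under perturbations of order $\varepsilon$. This corresponds to isospectral families.

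### 1.3 New results

Call $t$ *non-resonant* if
$$P'(t)\ker(A(t)-i\omega)\subset\overline{\operatorname{ran}}\,(A(t)-i\omega)\quad\text{for every }\omega\in\mathbb R.\tag{NR}$$
By Hahn–Banach, this says that $\langle\phi,P'x\rangle=0$ whenever $Ax=i\omega x$ and $A^*\phi=i\omega\phi$. Here $A^*$ is the Banach adjoint.

**Theorem 1.** *Assume (A) and (P). Suppose that, for a.e. $t$, $P'(t)$ is compact and (NR) holds.*

*(i) If the spaces $P(t)X$ are reflexive and $P'P$ is Bochner measurable, then $\mathcal E_P(\varepsilon)\to0$.*

*(ii) If $X$ is reflexive and $P'$ is Bochner measurable, then $\mathcal E(\varepsilon)\to0$.*

Condition (NR) holds if, for each $\omega$, the operator $A-i\omega$ is injective with dense range on one of the blocks $PX$, $QX$. Indeed, $x$ and $\phi$ then both belong to the other block, and $P'$ is off-diagonal. This covers three cases:

- $P$ is weakly associated with some $\lambda$. Use $PX$ if $i\omega\ne\lambda$, and $QX$ otherwise.
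- $X$ is reflexive and the two blocks have no common imaginary eigenvalue. Here injectivity implies dense range, by the mean ergodic theorem.
- $A=-iH$ with $H$ self-adjoint, and $P(t)=1_{\Omega(t)}(H(t))$ for arbitrary Borel sets $\Omega(t)$.

Thus Theorem 1 applies to touching bands of continuous spectrum; Section 7 gives an example. To my knowledge this is new even for self-adjoint operators. In Schmid's setting it gives the following.

**Corollary 2.** *Assume (A). Let $P\in W_*^{1,1}$ be finite-rank projections, with $P(t)$ weakly associated with some eigenvalue $\lambda(t)$ of $A(t)$ for a.e. $t$. Then $\mathcal E_P\to0$. If $X$ is reflexive, then $\mathcal E\to0$.*

Hypotheses 3 and 4 are gone, and both $C^1$ hypotheses are weakened to $W_*^{1,1}$. The eigenvalue may lie in the interior of the spectrum.

**Theorem 3.** *Assume (A) and (P), with $R\in W_*^{1,\infty}$ and $0\ne P\in W_*^{2,1}$. Suppose $P(t)X\subset\ker(A(t)-\lambda(t))^m$ for a.e. $t$, where $\lambda$ is Lipschitz. Put $G_\delta=(\delta-\bar\lambda-A)^{-1}$, which exists for all $\delta>0$, and*
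$$\eta(\delta)=\delta+\delta\int_0^1\big(\|G_\delta P'P\|+\|PP'G_\delta\|\big)\,dt.$$
*Then, with $c$ independent of $\varepsilon$ and $\delta$,*
$$\mathcal E(\varepsilon)\le c\,\eta(\delta)\qquad(\sqrt\varepsilon\le\delta\le1).$$
*In particular, $\eta(\delta)=O(\delta^\beta)$ implies $\mathcal E(\varepsilon)=O(\varepsilon^{\beta/2})$ for every $m$. For each $\beta\in(0,1)$ this rate is optimal, already for bounded skew-adjoint $A$ and rank-one $P$.*

Schmid's resolvent integrals are the same as those in $\eta$, with $z=\delta-\bar\lambda$ replaced by $w=\lambda+\delta e^{i\vartheta}$. We have
$$G_\delta=(1+(w-z)G_\delta)(w-A)^{-1},\qquad |w-z|\le2\operatorname{Re}z,$$
and the two factors commute. So our integrals are at most $1+2M$ times his. Under his hypotheses, Theorem 3 therefore replaces the exponent in (2) by $\beta/2$. For $m=2$ and $\beta=1/2$, the rate improves from $\varepsilon^{1/48}$ to $\varepsilon^{1/4}$.

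Finally, both [AFGG, §3.6] and [S1, §4.4] note that a gapless theorem on the trace class $\mathfrak S_1$ would be desirable. The splitting $\ker A\oplus\overline{\operatorname{ran}}\,A$ often fails there, so they pass to reflexive Schatten classes. For curves of states, the splitting turns out to be unnecessary.

**Theorem 4.** *Assume (A) on $X=\mathfrak S_1(\mathfrak h)$, with $\mathfrak h$ separable and all $e^{\tau A(t)}$ completely positive and trace preserving. Let $\rho\in W^{1,1}(I;\mathfrak S_1)$ be density matrices with $A(t)\rho(t)=0$. Then*
$$\Pi(t)=\lim_{T\to\infty}\frac1T\int_0^Te^{\tau A(t)}\rho'(t)\,d\tau$$
*exists in trace norm for a.e. $t$. If $\Pi=0$ a.e., then*
$$\sup_{s\le t}\|U_\varepsilon(t,s)\rho(s)-\rho(t)\|_1\to0.$$
*The condition $\Pi=0$ is automatic if $\ker A(t)=\mathbb C\rho(t)$ for a.e. $t$.*

**Sources of the methods.** Approximate commutator equations come from [AE, T]. The operator $B$ in Section 5 is Schmid's, taken at a different spectral parameter. Reductions to an integral like $J$ below are standard; see [BFGY]. Freezing coefficients is the classical averaging method. Ergodic theorems were used in adiabatic theory in [FS], and the Jacobs–de Leeuw–Glicksberg decomposition was applied to averages with interposed operators in [EK].

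## 2. Basic identities

We usually drop the index $\varepsilon$. Constants $c$ are independent of $\varepsilon$ and may change from line to line. Put
$$J[C](t,s)=\int_s^tU(t,r)C(r)U(r,s)\,dr,\qquad |C|_\varepsilon=\sup_{s\le t}\|J[C](t,s)\|.$$

**Lemma 5.** *Let $f\in W^{1,1}([s,t];X)$, with $f(r)\in D(A(r))$ for all $r$ and $Af$ continuous. Then*
$$f(t)-U(t,s)f(s)=\int_s^tU(t,r)\big(f'-\varepsilon^{-1}Af\big)(r)\,dr.$$

*Proof.* The continuous function $g(r)=U(t,r)f(r)$ satisfies
$$g(r+h)-g(r)=U(t,r+h)\big[f(r+h)-f(r)-(U(r+h,r)-1)f(r)\big].$$
Put $k=M\varepsilon^{-1}\sup\|Af\|$. For fixed $a$, the continuous function
$$r\mapsto\|g(r)-g(a)\|-M\int_a^r\|f'\|-k(r-a)$$
has nonpositive upper right Dini derivative everywhere, so it is nonincreasing. Hence $g$ is absolutely continuous. Wherever $f$ is differentiable, the right derivative of $g$ is the stated integrand. Apply linear functionals and integrate. ∎

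Suppose $B\in W_*^{1,1}$, each $B(r)$ preserves $D(A(r))$, and $BA-AB\subset Y$ with $Y$ bounded and strongly continuous. Apply Lemma 5 to $f(r)=B(r)U(r,s)x$, $x\in D(A(s))$. By density,
$$J[Y](t,s)=\varepsilon\big(B(t)U(t,s)-U(t,s)B(s)-J[B'](t,s)\big).\tag{3}$$
In particular,
$$B(t)U(t,s)-U(t,s)B(s)=J[B'](t,s)\qquad\text{for }B=P\text{ and }B=R.\tag{4}$$

The Dyson series shows that (1) has a unique strongly continuous solution. It is an evolution family, it is bounded by $M_1=M\exp(M\int_0^1\|K\|)$, and it also satisfies $V=U+\int VKU$. For $v(r)=V(r,s)x$, Fubini's theorem gives
$$\int_s^tU(t,r)C(r)v(r)\,dr=J[C](t,s)x+\int_s^tJ[C](t,q)K(q)v(q)\,dq.\tag{5}$$
By (1), (4), and (5) with $C=P'$,
$$P(t)v(t)=U(t,s)P(s)x+\int_s^tU(t,r)(PK+P')(r)v(r)\,dr.$$
Since $PK+P'=P'P=KP$, uniqueness gives $P(t)V(t,s)=V(t,s)P(s)$. Now (1) and (5) imply
$$\mathcal E_P\le c\,|P'P|_\varepsilon,\qquad \mathcal E\le c\big(|P'P|_\varepsilon+|PP'|_\varepsilon\big).\tag{6}$$

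**Lemma 6 (freezing).** *Fix $t_0$. Put $S(\tau)=e^{\tau A(t_0)}$, $R_0=R(t_0)$ and $w(h)=\int_{t_0}^{t_0+h}\|R'\|$. Suppose $t_0\le a\le b\le t_0+h\le1$ and $b-a\le\varepsilon T$. Then $\Delta=U(b,a)-S((b-a)/\varepsilon)$ satisfies*
$$\|\Delta R_0^2\|+\|R_0^2\Delta\|\le c(1+T)w(h),$$
*where $c$ depends only on $M$.*

*Proof.* Apply Lemma 5 to $f(r)=R(r)S((r-a)/\varepsilon)R_0x$. Since $AR=R-1$,
$$f'-\varepsilon^{-1}Af=\big[R'(r)R_0+\varepsilon^{-1}(R_0-R(r))\big]S((r-a)/\varepsilon)x.$$
Hence $\|f(b)-U(b,a)f(a)\|\le c(1+T)w(h)\|x\|$. Replacing $R(a)$ and $R(b)$ by $R_0$ costs at most $cw(h)\|x\|$. This bounds $\Delta R_0^2$. By (4), $\|[R_0,U(b,a)]\|\le cw(h)$, which gives the other bound. ∎

## 3. An averaging principle

Let $A$ be a single generator with bounded semigroup $S$, and let $R=(1-A)^{-1}$. Define
$$\mathcal M_T(C)=\frac1T\int_0^TS(T-\tau)CS(\tau)\,d\tau.$$
Call $C\in\mathcal B(X)$ *negligible for $A$* if

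- $C$ lies in the norm closures of both $R^2\mathcal B(X)$ and $\mathcal B(X)R^2$, and
- $\|\mathcal M_T(C)\|\to0$ as $T\to\infty$.

The next result needs no uniformity in $t$ in either condition.

**Proposition 7.** *Assume (A). Let $C:I\to\mathcal B(X)$ be Bochner integrable, with $C(t)$ negligible for $A(t)$ for a.e. $t$. Then $|C|_\varepsilon\to0$.*

*Proof.* If $[a,b]$ is partitioned into intervals $[a_j,b_j]$, the evolution property gives the first of the bounds
$$\|J[C](b,a)\|\le M^2\sum_j\|J[C](b_j,a_j)\|,\qquad \|J[C](b,a)\|\le M^2\int_a^b\|C\|.\tag{7}$$
The second is immediate. Put $F(a,b)=\limsup_{\varepsilon\to0}\|J[C](b,a)\|$.

Let $t_0<1$ be a Lebesgue point of $C$ at which $C_0=C(t_0)$ is negligible. We claim that
$$F(t_0,t_0+h)=o(h)\qquad(h\downarrow0).\tag{8}$$
By the Lebesgue point property, we may replace $C$ by the constant $C_0$. Fix $T$. Lemma 6 and the first condition of negligibility give $\|\Delta C_0\|+\|C_0\Delta\|\le\nu_T(h)$. Here $\nu_T(h)$ is independent of $\varepsilon,a,b$ and tends to $0$ with $h$. Thus, for $[a,a+\varepsilon T]\subset[t_0,t_0+h]$,
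$$\|J[C_0](a+\varepsilon T,a)\|\le\varepsilon T\big(\|\mathcal M_T(C_0)\|+M\nu_T(h)\big).$$
Partition $[t_0,t_0+h]$ into such intervals and one shorter remainder. By (7),
$$\limsup_{\varepsilon\to0}\|J[C_0](t_0+h,t_0)\|\le M^2h\big(\|\mathcal M_T(C_0)\|+M\nu_T(h)\big).$$
Divide by $h$, let $h\to0$, and then let $T\to\infty$. This proves (8).

Now fix $[a,b]$ and $\theta>0$. By (8) and Vitali's covering theorem, there are finitely many disjoint intervals $[t_j,t_j+h_j]\subset[a,b]$ such that $F(t_j,t_j+h_j)\le\theta h_j$ and the integral of $\|C\|$ over the rest of $[a,b]$ is at most $\theta$. Then (7) gives $F(a,b)\le(M^2+M^4)\theta$. Hence $F=0$.

Finally, choose a finite grid on each of whose cells $\int\|C\|\le\theta$. Every $[s,t]$ consists of full cells and at most two partial cells. So (7) gives $\limsup_{\varepsilon\to0}|C|_\varepsilon\le2M^4\theta$. ∎

## 4. Proof of Theorem 1 and Corollary 2

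We use the following form of the Jacobs–de Leeuw–Glicksberg theorem [EFHN, Ch. 16; EFNS].

> Let $S$ be a bounded $C_0$-semigroup on a reflexive space $Z$. Its weak operator closure is a commutative semigroup with a smallest ideal $\mathcal G$. This ideal is a compact topological group, on which the weak and strong operator topologies agree. Its identity $E$ is a projection, and for $x\in Z$, $\phi\in Z^*$,
> $$\frac1T\int_0^T|\langle\phi,S(\tau)(1-E)x\rangle|\,d\tau\to0.\tag{9}$$

The adjoint semigroup on $Z^*$ is also strongly continuous, and its group is $\{g^*:g\in\mathcal G\}$. Hence $g\mapsto g^*$ is strongly continuous on $\mathcal G$.

**Proposition 8.** *Let $A$ generate a semigroup $S$ on $X$ bounded by $M$. Let $P$ be a projection commuting with $S$, with $Z=PX$ reflexive. Suppose $C=CP$ is compact and*
$$C\ker(A-i\omega)\subset\overline{\operatorname{ran}}\,(A-i\omega)\quad\text{for all }\omega\in\mathbb R.$$
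*Then $C$ is negligible for $A$.*

*Proof.* Since $C=CP$, we may regard $C$ and $\mathcal M_T(C)$ as operators from $Z$ to $X$. We repeatedly use that bounded strong convergence is uniform on compact sets, and that $C^*$ is compact.

The operators $Y_n=n^2(n-A)^{-2}$ tend strongly to $1$ on $X$, and the adjoints of their restrictions tend strongly to $1$ on $Z^*$. Thus $Y_nC\to C$ and $CY_n\to C$ in norm. Since $Y_n\in R^2\mathcal B(X)\cap\mathcal B(X)R^2$, the first condition of negligibility holds.

Let $\mathcal N$ be the set of $Y\in\mathcal B(Z,X)$ with $\|\mathcal M_T(Y)\|\to0$. It is a closed subspace. Let $\mathcal G$ and $E$ belong to $S|_Z$. We show that $C(1-E)$ and $CE$ lie in $\mathcal N$.

*Step 1: $C(1-E)\in\mathcal N$.* This is a uniformity argument in the style of Jones and Lin [JL]. The set
$$\Omega=\{x\in Z:\ \sup_{\tau\ge0}\|S(\tau)x\|\le M\}$$
is weakly compact, is $S$-invariant, and contains the unit ball of $Z$. On it define
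$$f_T(x)=\frac1T\int_0^T\|C(1-E)S(\tau)x\|\,d\tau.$$
The map $\tau\mapsto C(1-E)S(\tau)$ is norm continuous, and its values are compact operators. So $f_T$ is weakly continuous on $\Omega$.

For $\theta>0$, compactness of $C^*$ gives $\phi_1,\dots,\phi_k\in Z^*$ with $\|Cy\|\le\theta\|y\|+\sum_j|\langle\phi_j,y\rangle|$ for all $y\in Z$. Hence (9) gives $f_T\to0$ pointwise. By dominated convergence, $f_n\to0$ weakly in the space of continuous functions on $\Omega$.

By Mazur's theorem, some convex combination $\sum_{n\le N}c_nf_n$ is at most $\theta$ on $\Omega$. Moreover,
$$\frac1T\int_0^Tf_n(S(\tau)x)\,d\tau=f_T(x)+O(n/T)$$
uniformly on $\Omega$. Therefore $\sup_\Omega f_T\le\theta+O(N/T)$. It follows that
$$\|\mathcal M_T(C(1-E))\|\le M\sup_\Omega f_T\to0.$$

*Step 2: $CE\in\mathcal N$.* For a continuous character $\chi$ of $\mathcal G$, put $E_\chi=\int_{\mathcal G}\overline{\chi(g)}\,g\,dg$. Then $gE_\chi=\chi(g)E_\chi$ for $g\in\mathcal G$. The function $\tau\mapsto\chi(S(\tau)E)$ is continuous, multiplicative and unimodular, so it equals $e^{i\omega\tau}$ for some real $\omega$. Thus $E_\chi Z\subset\ker(A-i\omega)$, and
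$$\mathcal M_T(CE_\chi)=e^{i\omega T}\Big(\frac1T\int_0^Te^{-i\omega\tau}S(\tau)\,d\tau\Big)CE_\chi.$$
The average in parentheses tends strongly to $0$ on $\overline{\operatorname{ran}}\,(A-i\omega)$. By hypothesis, this space contains the range of the compact operator $CE_\chi$. So $CE_\chi\in\mathcal N$.

The map $g\mapsto Cg$ is norm continuous, because $g\mapsto g^*$ is strongly continuous and $C^*$ is compact. If a functional $\ell\in\mathcal B(Z,X)^*$ vanishes on $\mathcal N$, then all Fourier coefficients $\ell(CE_\chi)$ of the continuous function $g\mapsto\ell(Cg)$ vanish. Hence $\ell(CE)=0$. By Hahn–Banach, $CE\in\mathcal N$. ∎

**Proof of Theorem 1.** In case (i), Proposition 8 shows that $P'(t)P(t)$ is negligible for a.e. $t$. In case (ii), it also applies to $P(t)P'(t)$, with the identity as the projection. The range condition holds there because $P$ preserves $\overline{\operatorname{ran}}\,(A-i\omega)$. Proposition 7 and (6) finish the proof. ∎

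**Proof of Corollary 2.** The relation $[P,R]=0$ extends to all $t$ by continuity. The operator $P'=P'P+PP'$ has finite rank, and (NR) was checked in Section 1.3. Only measurability remains.

The norm continuous function $P$ is a uniform limit of finite-rank step functions $F_n$. Each $P'F_n$ is Bochner measurable, hence so is $P'P$.

Now let $X$ be reflexive, $P_0=P(t_0)$ and $d=\operatorname{rank}P_0$. The functions $PP_0$ and $P_0P$ are absolutely continuous, with values in spaces isomorphic to $X^d$ and $(X^*)^d$. These spaces are reflexive, so both functions have Bochner integrable derivatives. Near $t_0$,
$$P=PP_0\,(P_0PP_0|_{P_0X})^{-1}\,P_0P.$$
Hence $P$ has a Bochner integrable derivative, which we take as $P'$. ∎

## 5. Proof of the bound in Theorem 3

The idea is that a nontrivial Jordan block forces damping. We let the spectral parameter move away from the imaginary axis at the damping rate, and use the damping to absorb the resulting remainder. Optimality is proved in Section 7.

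**Step 1: the nilpotent part.** Put $\Theta=1-(1-\lambda)R=(\lambda-A)R$. The identity $\Theta^mP=0$ holds a.e., hence everywhere. It gives
$$P=R\,(1-\lambda)\sum_{k<m}\Theta^kP.$$
So $PX\subset D(A)$ for all $t$, and $N=(A-\lambda)P$ is in $W_*^{1,\infty}$ with $N^m=0$. Since $P\ne0$, $\lambda$ is an eigenvalue, and $\gamma:=-\operatorname{Re}\lambda\ge0$.

The polynomial $\tau\mapsto e^{\tau N}P$ has degree less than $m$ and norm at most $M\|P\|e^{\gamma\tau}$. If $\gamma=0$, this forces $N=0$. Otherwise, Lagrange interpolation at equally spaced points of $[0,1/\gamma]$ bounds its coefficients. In both cases
$$\|N\|\le c\gamma,\qquad \|e^{\tau A}P\|\le ce^{-\gamma\tau/2}.\tag{10}$$

**Step 2: the damped times.** We show that there is a constant $\Lambda$ such that the closed set $\Gamma=\{r:\gamma(r)\ge\Lambda\sqrt\varepsilon\}$ satisfies
$$\int_{\Gamma\cap[s,t]}\big(\|P(r)U(r,s)\|+\|U(t,r)P(r)\|\big)\,dr\le c\sqrt\varepsilon\tag{11}$$
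for all $s\le t$. The norms integrated in this step are lower semicontinuous, hence measurable.

Let $\ell=\kappa\sqrt\varepsilon$ with $\kappa\le1$, and let $a\in\Gamma$ with $a+\ell\le1$. Use Lemma 6 with $t_0=a$, $h=\ell$ and $T=\ell/\varepsilon$. Since $(1-A)^2P$ and $K$ are uniformly bounded, (1) and (10) give
$$\|V(a+\ell,a)P(a)\|\le c\big(e^{-\Lambda\kappa/2}+(1+\ell/\varepsilon)\ell\big)\le c\big(e^{-\Lambda\kappa/2}+2\kappa\big).$$
Here $c$ is independent of $\kappa$ and $\Lambda$. Fix $\kappa$ small, and then $\Lambda$ large, so that the right side is at most $1/(2M_1)$.

Cover $\Gamma\cap[s,t]$ by disjoint intervals $[a_j,a_j+\ell)$, $1\le j\le n$, taking $a_j$ to be the first point of $\Gamma\cap[s,t]$ not yet covered. If $[a,b]$ contains $k$ of these intervals, the intertwining property gives
$$\|V(b,a)P(a)\|\le cM_1^{k+1}(2M_1)^{-k}\le c2^{-k}.$$
For $r\le t$ in the $j$-th interval, we thus have $\|V(r,s)P(s)\|\le c2^{-j}$ and $\|V(t,r)P(r)\|\le c2^{-(n-j)}$. Summing proves (11) with $V$ in place of $U$.

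To pass to $U$, integrate the identities
$$P(r)U(r,s)=V(r,s)P(s)-\int_s^rV(r,q)P(q)K(q)U(q,s)\,dq,$$
$$U(t,r)P(r)=V(t,r)P(r)-\int_r^tU(t,q)K(q)V(q,r)P(r)\,dq$$
in norm over $r\in\Gamma\cap[s,t]$. Fubini's theorem and the bound for $V$ give (11).

**Step 3: the commutator equation.** Put $z=\delta-\bar\lambda$, $d=\operatorname{Re}z=\delta+\gamma$ and $G=G_\delta$. Then $\|G\|\le M/d$ and $z-\lambda=\delta+2\gamma$. For $C=P'P$, define
$$B=\sum_{k=0}^{m-1}G^{k+1}C(-N)^k.$$
Then $B=BP$, and telescoping gives $(z-A)B+BN=C$. Therefore
$$BA-AB\subset C-(\delta+2\gamma)B.\tag{12}$$
By (10),
$$\|B\|\le c\|GC\|\le c/d.\tag{13}$$

Write $G=RF$, where $F=(1+(z-1)R)^{-1}=1+(1-z)G$. The product and inverse rules give $G'=FR'F-z'G^2$. Since $z$ is bounded, $\|F\|\le c/d$. So, for every bounded $Y$,
$$\|G'Y\|\le cd^{-1}(\|Y\|+\|GY\|).$$
With $b=1+\|GC\|$, it follows that $\|(G^{k+1})'C\|\le cd^{-k-1}b$. We also have $\|G^{k+1}C\|\le cd^{-k}b$, $\|N^k\|\le cd^k$, and $\|(N^k)'\|\le cd^{k-1}$ for $k\ge1$. Hence
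$$\|B'\|\le cd^{-1}(b+\|P''\|).\tag{14}$$

By (3), (12)–(14), and $\varepsilon/d\le\delta$,
$$|C|_\varepsilon\le c\delta\Big(1+\int_0^1\|GC\|\Big)+|(\delta+2\gamma)B|_\varepsilon.$$
We split the integral defining the last term at $\Gamma$.

- Outside $\Gamma$, we have $\delta+2\gamma\le(1+2\Lambda)\delta$. By (13), the contribution is at most $c\delta\int\|GC\|$.
- On $\Gamma$, we use $\|(\delta+2\gamma)B\|\le c$ and $B=BP$. By (11), the contribution is at most $c\sqrt\varepsilon\le c\delta$.

Thus $|P'P|_\varepsilon\le c\eta(\delta)$.

For $C=PP'$, take $B=\sum_{k<m}(-N)^kCG^{k+1}$. Then $B=PB$ and $AB-BA\subset C-(\delta+2\gamma)B$. The formula for $G'$ also gives $\|YG'\|\le cd^{-1}(\|Y\|+\|YG\|)$. So (13) and (14) hold with $CG$ in place of $GC$. Using the second term in (11), we get $|PP'|_\varepsilon\le c\eta(\delta)$. Now apply (6). ∎

## 6. Proof of Theorem 4

Fix $t\in(0,1)$ at which $\rho$ is differentiable, and write $\rho=\rho(t)$. Let $\mathcal X$ be the set of $\sigma\in\mathfrak S_1$ whose Cesàro means under $e^{\tau A(t)}$ converge in norm. It is a closed subspace, stable under adjoints. We show that $\rho'(t)\in\mathcal X$.

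Let $\psi,\xi$ be unit vectors with $\rho\psi=p\psi$ and $p>0$. Write $\Phi=e^{\tau A(t)}$ in Kraus form, $\Phi(\sigma)=\sum_jF_j\sigma F_j^*$ with $\sum_jF_j^*F_j=1$. We have $|\psi\rangle\langle\psi|\le\rho/p$ and $\Phi(\rho)=\rho$. So for every bounded $b$, the Cauchy–Schwarz inequality gives
$$\big|\operatorname{tr}\big(b\,\Phi(|\psi\rangle\langle\xi|)\big)\big|^2=\Big|\sum_j\langle F_j\xi,bF_j\psi\rangle\Big|^2\le\sum_j\|bF_j\psi\|^2\le p^{-1}\|b\rho^{1/2}\|_2^2.$$
By the Riesz representation theorem in the Hilbert–Schmidt class,
$$\Phi(|\psi\rangle\langle\xi|)\in\{\rho^{1/2}y:\ \|y\|_2\le p^{-1/2}\}.$$
This set does not depend on $\tau$. It is convex and weakly compact in $\mathfrak S_1$, being a bounded linear image of a Hilbert space ball. The Cesàro means of $|\psi\rangle\langle\xi|$ therefore have a weak cluster point. By the mean ergodic theorem they converge in norm.

Let $q$ be the orthogonal projection onto $\ker\rho$. The closed span of these operators $|\psi\rangle\langle\xi|$ and their adjoints is $\{\sigma:q\sigma q=0\}$. The function $s\mapsto q\rho(s)q$ is nonnegative and vanishes at the interior point $t$. Hence $q\rho'(t)q=0$, so $\rho'(t)\in\mathcal X$.

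Thus $\Pi(t)$ exists. It lies in $\ker A(t)$, and its trace is $\operatorname{tr}\rho'(t)=0$. If $\ker A(t)=\mathbb C\rho(t)$, it must vanish.

Now suppose $\Pi=0$ a.e. On $X\oplus\mathbb C$, take the generators $A(t)\oplus0$ and the operators $C(t)(\sigma,\zeta)=(\zeta\rho'(t),0)$. These are negligible for a.e. $t$: we have $C=CR^2$, the domain $D(A^2)$ is dense, and $\|\mathcal M_T(C)\|\to0$ because $\Pi(t)=0$. By Lemma 5 and Proposition 7,
$$\rho(t)-U(t,s)\rho(s)=\int_s^tU(t,r)\rho'(r)\,dr\to0,$$
uniformly in $s\le t$. ∎

## 7. Examples and sharpness

### 7.1 Two touching bands

On $L^2([-1,1],|x|\,dx)$, let $v=1$ and $H(t)=x+t|v\rangle\langle v|$. This models a Dirac point with an impurity being switched on. Let $P(t)=1_{(-\infty,0)}(H(t))$. Both blocks have $0$ in their essential spectrum, and $0$ is not an eigenvalue because $1/x$ is not in the space.

The number $g(y)=\langle v,(x-iy)^{-1}v\rangle$ is purely imaginary. So
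$$\|(H(t)-iy)^{-1}v\|^2=\frac{\|(x-iy)^{-1}v\|^2}{|1+tg(y)|^2}\le\log(1+y^{-2}).$$
This bound is integrable on $\mathbb R$. We may therefore differentiate $P=\frac12-\frac1{2\pi}\,\mathrm{p.v.}\!\int(H-iy)^{-1}dy$ to obtain
$$P'(t)=\frac1{2\pi}\int_{\mathbb R}(H(t)-iy)^{-1}|v\rangle\langle v|(H(t)-iy)^{-1}\,dy.$$
This is continuous in trace norm. Theorem 1, with $A=-iH$, gives $\mathcal E\to0$.

### 7.2 Rotating families

Let $D(t)$ be bounded operators commuting with a projection $P_0$. Let $L$ be bounded and off-diagonal with respect to $P_0$. Put
$$W=e^{tL},\qquad A=WDW^{-1},\qquad P=WP_0W^{-1}.$$
Then $P'=W[L,P_0]W^{-1}$ and $K=L$. The operators $W^{-1}U(t,0)$ and $W^{-1}V(t,0)$ are the evolutions generated by $D/\varepsilon-L$ and $D/\varepsilon$. In all examples below, $D$ is strongly $C^1$ and generates contraction semigroups, so (A) and (P) hold.

**The rate in Theorem 3 is optimal.** Fix $\beta\in(0,1)$. On $\ell^2(\mathbb N_0)$, let $P_0=|e_0\rangle\langle e_0|$ and $h_n=2^{-n}$. Set
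$$D(t)e_0=0,\qquad D(t)e_n=ih_n\cos(t/h_n)\,e_n\quad(n\ge1).$$
Let $L=|v\rangle\langle e_0|-|e_0\rangle\langle v|$, where $v=\sum_{n\ge1}v_ne_n$, $v_n=c_0h_n^\beta$, and $c_0>0$ is chosen so that $\|v\|=1/4$. The hypotheses of Theorem 3, and those of [S1, Theorem 4.4], hold with $\lambda=0$.

Both norms in the definition of $\eta$ equal $\|(\delta-D(t))^{-1}v\|$. Fix $p\in(\beta,1)$. The integrals $\int_0^1|\cos(t/h_n)|^{-p}dt$ are bounded uniformly in $n$. Using $\min(1,x)\le x^p$, we get
$$\eta(\delta)\le\delta+c\sum_nh_n^\beta\min\{1,(\delta/h_n)^p\}\le c\delta^\beta.$$

For the lower bound, let $u=W^{-1}U(t,0)e_0$. Then $\|u\|=1$ and $u_0'=\langle v,u\rangle$, so $|u_0-1|\le1/4$. Solving the equation for $u_n$ gives
$$|u_n(1)|=v_n\Big|\int_0^1e^{-i\varphi_n(t)}u_0(t)\,dt\Big|,\qquad \varphi_n(t)=\frac{h_n^2}{\varepsilon}\sin\frac t{h_n}.$$
For $\varepsilon<1$, choose $n$ with $\sqrt\varepsilon/2<h_n\le\sqrt\varepsilon$. Then $|\varphi_n|\le1$, and
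$$\mathcal E(\varepsilon)\ge|u_n(1)|\ge v_n(\cos1-\tfrac14)\ge c'\varepsilon^{\beta/2}$$
with $c'>0$. This completes the proof of Theorem 3. ∎

**Non-resonance is necessary when $D$ is constant.** Suppose $Dx=i\omega x$ and $D^*\phi=i\omega\phi$. The Dyson series gives, uniformly in $\varepsilon$,
$$\big|\langle\phi,(e^{t(D/\varepsilon-L)}-e^{tD/\varepsilon})x\rangle\big|=t\,|\langle\phi,Lx\rangle|+O(t^2).$$
So $\mathcal E\to0$ forces $\langle\phi,Lx\rangle=0$ for all such pairs. Applying this to $(\phi,P_0x)$ and $(P_0^*\phi,x)$ gives (NR). For constant $D$, compact $L$ and reflexive $X$, condition (NR) is therefore equivalent to $\mathcal E\to0$.

**Compactness cannot be dropped** (compare [ES]). On $\ell^2(\mathbb N;\mathbb C^2)$, let the $n$-th blocks of $D$, $P_0$ and $L$ be $\operatorname{diag}(0,i/n)$, $\operatorname{diag}(1,0)$ and $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Then (NR) holds. Letting $n\to\infty$ at fixed $\varepsilon$ shows that $\mathcal E_P(\varepsilon)\ge\sin1$.

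**Reflexivity cannot be dropped.** On $\mathbb C\oplus\ell^1$, let $P_0$ project onto $\mathbb C$. Take $D=0\oplus\operatorname{diag}(i/n)$ and $L(\zeta,y)=(\sum_ny_n,0)$. Schmid's hypotheses 1–4 hold. Nevertheless, for each $\varepsilon$, we have $P(1)V(1,0)e_n=0$, while
$$\|P(1)U(1,0)e_n\|=\Big|\int_0^1e^{it/(n\varepsilon)}dt\Big|\to1\qquad(n\to\infty).$$
So Theorem 1(ii) fails without reflexivity of $X$. Exchanging $P$ and $Q$ shows that Theorem 1(i) fails without reflexivity of $PX$.

### 7.3 Hölder continuity of $P$ is not enough

We construct a $C^\infty$ Hamiltonian on $\mathbb C^2$ whose ground state is simple for $t>0$. Its ground state projection extends to a function in $C^\alpha(I)$ for every $\alpha<1$, yet the adiabatic theorem fails.

Let $I_n=2^{-n}[\frac54,\frac74]$, $a_n=2^{-n^2}$ and $\omega_n=\pi/(a_n|I_n|)$. Take a real $\chi\in C_c^\infty(1,2)$ equal to $1$ on $[\frac54,\frac74]$, and put
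$$b(t)=(0,0,1)+\sum_{n\ge1}a_n\chi(2^nt)\,(\cos\omega_nt,\ \sin\omega_nt,\ 0).$$
Then $b\in C^\alpha(I)$ for all $\alpha<1$, since $\sum_na_n\omega_n^\alpha<\infty$.

Choose a locally finite smooth partition of unity $(\theta_n)$ on $(0,1]$, with compact supports and $\theta_n=1$ on $I_n$. Set $g=\sum_ng_n\theta_n$, where $g_n=2^{-n}/(1+\|\theta_nb\|_{C^n})$. With the Pauli matrices $\sigma$, the Hamiltonian $H=\frac12g\,b\cdot\sigma$ is $C^\infty$ on $I$. Its ground state projection is $P=\frac12(1-b\cdot\sigma/|b|)$.

Take $\varepsilon=g_n/\omega_n$, which tends to $0$. On $I_n$, the substitution $u=e^{-i\omega_nt\sigma_3/2}y$ turns $i\varepsilon u'=Hu$ into $iy'=\frac12a_n\omega_n\sigma_1y$. Since $a_n\omega_n|I_n|=\pi$, the evolution across $I_n$ exchanges the eigenspaces of $\sigma_3$. Also $P=\frac12(1-\sigma_3)+O(a_n)$ on $I_n$. Hence $\|Q(t)U_\varepsilon(t,s)P(s)\|\to1$ along $[s,t]=I_n$.

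## References

[AE] J. E. Avron, A. Elgart, *Adiabatic theorem without a gap condition*, Commun. Math. Phys. 203 (1999), 445–463.

[AFGG] J. E. Avron, M. Fraas, G. M. Graf, P. Grech, *Adiabatic theorems for generators of contracting evolutions*, Commun. Math. Phys. 314 (2012), 163–191.

[B] F. Bornemann, *Homogenization in Time of Singularly Perturbed Mechanical Systems*, Lecture Notes in Math. 1687, Springer, 1998.

[BFGY] D. Burgarth, P. Facchi, G. Gramegna, K. Yuasa, *Rotating-wave and secular approximations for open quantum systems*, arXiv:2603.26606.

[EFHN] T. Eisner, B. Farkas, M. Haase, R. Nagel, *Operator Theoretic Aspects of Ergodic Theory*, Springer, 2015.

[EFNS] T. Eisner, B. Farkas, R. Nagel, A. Serény, *Weakly and almost weakly stable $C_0$-semigroups*, Int. J. Dyn. Syst. Differ. Equ. 1 (2007), 44–57.

[EK] T. Eisner, D. Kunszenti-Kovács, *On the entangled ergodic theorem*, arXiv:1008.2907.

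[ES] A. Elgart, J. H. Schenker, *A strong operator topology adiabatic theorem*, arXiv:math-ph/0110002.

[FS] S. Fishman, A. Soffer, *Slowly changing potential problems in quantum mechanics: adiabatic theorems, ergodic theorems, and scattering*, J. Math. Phys. 57 (2016), 072101.

[JL] L. K. Jones, M. Lin, *Ergodic theorems of weak mixing type*, Proc. Amer. Math. Soc. 57 (1976), 50–52.

[K] T. Kato, *On the adiabatic theorem of quantum mechanics*, J. Phys. Soc. Japan 5 (1950), 435–439.

[S1] J. Schmid, *Adiabatic theorems for general linear operators with time-independent domains*, arXiv:1804.11213.

[S2] J. Schmid, *Adiabatic theorems for general linear operators with time-dependent domains*, arXiv:1804.11255.

[T] S. Teufel, *A note on the adiabatic theorem without gap condition*, Lett. Math. Phys. 58 (2001), 261–266.
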